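\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb S^1}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\eps}{\varepsilon}

\title[Fourier decay for smooth skew products]
{Fourier Decay for Smooth Skew Products and Its Regularity Threshold}
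\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T(x,y)=(f(x),g(x,y))$ be a $C^r$ skew product over an expanding circle
map, with $0<|\partial_yg|<1$, whose attractor is not a graph. We prove that
the SRB measure and the measure of maximal entropy have polynomial Fourier
decay, with one exponent for all $C^r$ charts, as soon as $r$ exceeds an
explicit threshold $r_*$. Examples show that $r_*$ cannot be lowered in
general. In particular, the theorem holds in class $C^\infty$ and fails in every
finite class $C^r$. For analytic $T$ we determine exactly which Gibbs measures
have Fourier decay.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T=\R/\Z$ and $U=[-1,1]$. We study maps
\[
T:\T\times U\to\T\times U,\qquad T(x,y)=(f(x),g(x,y)),\qquad
|f'|>1,\quad 0<|\partial_yg|<1,
\]
of class $C^r$, where $r>2$ and non-integer values refer to H\"older classes.
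Write $b=|\deg f|$. The attractor is $\cS=\bigcap_nT^n(\T\times U)$. We call
it a \emph{graph} if it meets each vertical fiber in one point.

Let $\mu$ be the Gibbs measure of $f$ for a H\"older potential on $\T$, and let
$\omega$ be its unique $T$-invariant lift. The SRB measure and the measure of
maximal entropy (MME) are of this form. Put $e(u)=e^{2\pi iu}$ and
$\widehat\omega(k,\xi)=\int e(kx+\xi y)\,d\omega$ for $(k,\xi)\in\Z\times\R$.
A measure is \emph{Rajchman} if its Fourier transform tends to zero at infinity.
It has \emph{polynomial decay} if the transform is bounded by a constant times a
negative power of the frequency.

Leclerc and Ren \cite{LR} proved that, for real analytic $T$, the SRB measure
and the MME have polynomial decay unless $\cS$ is a horizontal graph. We ask how
much regularity this phenomenon needs. For a $T$-invariant probability $m$ with
entropy $\mathrm h(m)$, let
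\[
\chi_u(m)=\int\log|f'|\,dm,\qquad \chi_s(m)=-\int\log|\partial_yg|\,dm .
\]
We write $\chi_u,\chi_s$ when $m=\omega$, and set
\[
d=\sup_m\frac{\mathrm h(m)}{\chi_s(m)},\qquad
r_*=2+\max\Big\{\frac{\chi_u}{\chi_s},\,d\Big\}<\infty .
\]
Thus $d$ is the root of Bowen's equation in the fibers. We call $f$
\emph{linearizable} if $h\circ f\circ h^{-1}$ is affine for some orientation
preserving circle diffeomorphism $h$ that is as regular as $f$.

\begin{theorem}\label{th:main}
Let $T$ be $C^r$ with $r_*<r<\infty$, and suppose that $\cS$ is not a graph.
There is $\rho>0$ with the following properties.
\begin{enumerate}
\item[(i)] $|\widehat\omega(k,\xi)|\le C(1+|\xi|)^{-\rho}$ for all $(k,\xi)$.
Moreover, $\omega$ has polynomial decay if and only if $\mu$ does.
\item[(ii)] Suppose that $\mu$ is absolutely continuous or that $f$ is not
linearizable. This always holds for the SRB measure and the MME. Then $\omega$
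has polynomial decay, and
\begin{equation}\label{eq:main}
\Big|\int e(t\varphi)\,G\,d\omega\Big|\le C_K\|G\|_{C^1}\,t^{-\rho}
\qquad(t\ge1)
\end{equation}
whenever $\varphi:\T\times U\to\R$ satisfies $\|\varphi\|_{C^r}\le K$ and
$|\nabla\varphi|\ge1/K$ on $\operatorname{supp}G$.
\end{enumerate}
\end{theorem}

The second result shows that the condition on $r$ is not an artifact of the
proof.

\begin{theorem}\label{th:sharp}
Let $f$ be any $C^\infty$ expanding map, $\mu$ any Gibbs measure, and $q>b$ an
integer. For every $2<r<2+\chi_u/\log q$ there is $g\in C^r$ such that
$\partial_yg=1/q$ on $\cS$, the attractor is not a graph, and
\[
\limsup_{|\xi|\to\infty}|\widehat\omega(0,\xi)|>0 .
\]
\end{theorem}

If $\partial_yg=1/q$ on $\cS$, then $\chi_s=\log q$ and $d=\log b/\log q$. In
this class the two theorems therefore meet at the same exponent whenever
$\chi_u\ge\log b$. This is the case for the MME of every $f$, by Ruelle's
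inequality, and for every Gibbs measure of $f(x)=bx$.

\begin{corollary}
Consider skew products whose attractor is not a graph.
\begin{enumerate}
\item[(a)] The MME has polynomial decay if $T$ is $C^\infty$. For each finite
$r$ there is a $C^r$ example in which it is not Rajchman.
\item[(b)] If $d<1$, the SRB measure has polynomial decay when $T$ is $C^3$.
For each $r<3$ there is a $C^r$ example with $d<1$ in which it is not Rajchman.
\end{enumerate}
\end{corollary}

\begin{proof}
For the examples in (a), take $b=2$, $q=3$, and $f'\ge L$ on one of the two
Markov intervals. The MME then has $\chi_u\ge\frac12\log L$, and $L$ is
arbitrary. In (b), the SRB measure has entropy $\chi_u$, so $r_*=2+d$. For the
examples take $f(x)=bx$ and $q=b+1$ with $b$ large.
\end{proof}

\begin{remark}
The geometric hypotheses behind \eqref{eq:main} are necessary. If $\cS$ is the
graph of $\theta$, the phase $y-\theta(x)$ gives no decay. If $h$ linearizes $f$
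and $\mu$ is singular, then $h_*\mu$ is not Rajchman, and local versions of the
phase $h(x)$ violate \eqref{eq:main}. Outside the analytic class, graphs must be
set aside even for linear phases. Indeed, the graph of any small smooth
$\theta$ is the attractor for $g=\theta(f(x))+(y-\theta(x))/2$, and it may
contain a horizontal segment.
\end{remark}

In the analytic class we obtain a complete answer.

\begin{theorem}\label{th:analytic}
Let $T$ be real analytic and $\mu$ any Gibbs measure. Then $\omega$ has
polynomial decay except in the following two cases, where it is not Rajchman:
\begin{enumerate}
\item[(a)] $\cS$ is a horizontal graph;
\item[(b)] $\mu$ is singular, and there are $c\in\R$ and a (lifted)
linearizing map $h$ of $f$ with $h(x)=x+cy$ for all $(x,y)\in\cS$.
\end{enumerate}
\end{theorem}

For $c=0$, the condition on $h$ says that $f$ is affine. For $c\ne0$, it forces
$\cS$ to be a graph.

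\subsection{Background and motivation}

The SRB measures of solenoidal attractors have mostly been studied under
transversality conditions, following Tsujii \cite{Ts}. The closest earlier work
is \cite{LR}, where no such condition is needed. That proof separates unstable
curves by derivatives of high order, and it relies on analytic continuation. We
keep its coding and its plan of deducing decay from a tree theorem.
The uniformity of the exponent under changes of coordinates is left open in
\cite[Remark 1.3]{LR}, and is settled by \eqref{eq:main}. Singular Gibbs
measures over a linearizable, non-affine base are left open in
\cite[Remark 1.2]{LR}, and are covered by Theorem \ref{th:analytic}.

In one dimension, decay for nonlinear expanding maps is due to Sahlsten and
Stevens \cite{SS}, after Bourgain and Dyatlov \cite{BD}. Decay for curved images
of self-similar measures goes back to Kaufman \cite{Ka}; see also \cite{MS,BB}.
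Baker, Khalil and Sahlsten \cite{BKS} turned Kaufman's argument into a general
method based on $L^2$-flattening \cite{RS,Kh}, and we use that method here. A
collision criterion close to our Lemma \ref{lem:coll} appears in \cite{Ch}.

The nearest relative of Theorem \ref{th:sharp} is the work of Algom, Ben Ovadia,
Rodriguez Hertz and Shannon \cite{ABRS}. They construct non-Rajchman measures
for one-dimensional systems whose derivative is constant on the attractor. Their
examples are $C^\infty$, which Theorem \ref{th:main} rules out in our setting.

\subsection{Outline of the proof}

\noindent\textbf{Reduction to slopes.}
We show that, in each fiber, the slopes of the unstable curves do not
concentrate near any $C^{r-1}$ function of the height (Theorem \ref{th:tree}).
Flattening converts this into Fourier decay.

\medskip\noindent\textbf{Renormalization and rigidity.}
We make the fiber maps affine, as in \cite{KL}. Pulling back a slope field by
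$T$ then multiplies its class modulo polynomials by about
$|f'||\partial_yg|^{r-2}$, and adds a bounded term. This idea comes from the
templates of Tsujii and Zhang \cite{TZ}; see also \cite{EPZ,Le}. If
$r>2+\chi_u/\chi_s$, the pullbacks return often to a set that is compact modulo
polynomials. We exploit this with a drift function, in the spirit of \cite{EM}.
It remains to exclude that the slope is exactly a smooth function of the height
on one fiber. If $r>2+d$, such an identity would prevent unstable curves from
crossing, and this forces $\cS$ to be a graph.

\medskip\noindent\textbf{The examples.}
We start from $g=y/q+\Phi(x)$ and try to replace $\Phi$ by a devil's staircase
with values in $\Z[1/q]$. A direct replacement would destroy smoothness. We
instead apply each correction $N$ iterates later, when it has been stretched
horizontally and contracted vertically. It is then $C^r$-small for
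$r<2+\chi_u/\chi_s$. A transversality argument in a parameter, as in
\cite{PS,Ts}, provides room for the corrections. The last step is a version of
the argument of Erd\H os \cite{Er}.

\subsection{Further discussion}

We do not decide the endpoint $r=r_*$, nor whether the term $d$ is needed when
$d>\chi_u/\chi_s$. All our examples have $d<1$. It thus remains open whether
$C^3$ suffices for every SRB measure. No attempt is made to optimize $\rho$.

\medskip\noindent\textbf{Structure of the paper.}
Sections \ref{sec:prelim} and \ref{sec:gibbs} fix notation and state the tree
theorem. Section \ref{sec:red} derives Theorems \ref{th:main} and
\ref{th:analytic} from it. The tree theorem is proved in Sections
\ref{sec:rigid}--\ref{sec:tree}, and Theorem \ref{th:sharp} in
Section \ref{sec:ex}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Setup}

After a rotation, $f(0)=0$. Let $\cA=\{0,\dots,b-1\}$, and let $f_i:\R\to\R$,
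$i\in\cA$, be the lifted inverse branches that map $[0,1]$ into itself. For
$\bu=u_1\dots u_n$ put $\bu[x]=f_{u_n}\circ\dots\circ f_{u_1}(x)$. We denote the
derivative of this map by $\bu'$, and the prefix of length $k$ by $\bu|_k$.
Bounded distortion gives $|\bu'|\asymp|\bu'(0)|$ and
$\|\bu'\|_{C^{r-1}}\le C|\bu'(0)|$ on $[0,1]$. For a function $A$ on $\T$, let
\[
A_\bu(x)=\prod_{k=1}^{|\bu|}A\big((\bu|_k)[x]\big).
\]
Positive constants $C,c$ may change from line to line.

\subsection{Unstable curves}

Define $\theta_\bu$ by $T^{|\bu|}(\bu[x],y)=(x,\theta_\bu(x,y))$. For
$\ba\in\cA^\infty$, the \emph{unstable curve}
$\theta_\ba=\lim_n\theta_{\ba|_n}(\cdot,0)$ is a function on $\R$. The fiber of
$\cS$ over $x$ is $\cS_x=\{\theta_\ba(x):\ba\in\cA^\infty\}$. With $x_1=f_i(x)$
and $y=\theta_\ba(x_1)$, we have
\begin{equation}\label{eq:rec}
\theta_{i\ba}(x)=g(x_1,y),\qquad
\theta_{i\ba}'(x)=
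\frac{\partial_xg(x_1,y)+\partial_yg(x_1,y)\,\theta_\ba'(x_1)}{f'(x_1)} .
\end{equation}
At order $j$, the top derivative is multiplied by $\partial_yg/(f')^j$, which
has modulus less than one. The usual graph transform argument therefore shows
that the $\theta_\ba$ are uniformly bounded in $C^r$, and that
$\ba\mapsto\theta_\ba$ is continuous in the $C^1$ norm.

The next lemma restates the symbolic addition of \cite[\S2.3]{LR}.

\begin{lemma}\label{lem:transl}
Integer translates of unstable curves are unstable curves. For all $\ba$ and
$x$, the set $\{\theta_\ba(x+j):j\in\Z\}$ is dense in $\cS_x$, and
$\theta_\ba(x+b^n)\to\theta_\ba(x)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $\tilde f$ be a lift of $f$. The maps $\bu[\cdot]$ with $|\bu|=n$ have the
form $\tilde f^{-n}(\cdot+m)$, where $m$ runs over a full set of residues modulo
$b^n$. Modulo $1$, such a map depends only on the residue. So integer
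translations permute these maps transitively and compatibly with prefixes, and
translation by $b^n$ fixes them. Finally, $(\ba|_n)[x]\bmod1$ determines
$\theta_\ba(x)$ up to $O(e^{-cn})$.
\end{proof}

\section{Gibbs measures and the tree theorem}\label{sec:gibbs}

\subsection{Gibbs measures on $\cS$}

We use the standard Ruelle--Perron--Frobenius theory \cite{Ru}. Normalize the
potential $\psi$ so that $p=e^\psi$ satisfies $\sum_ip(f_i(x))=1$. For
continuous $G$ on $\T$, the functions
$\mathcal L^nG(x)=\sum_{|\bu|=n}p_\bu(x)G(\bu[x])$ converge uniformly to
$\int G\,d\mu$. Also $\int\mathcal L^nG\,d\mu=\int G\,d\mu$ for bounded Borel
$G$. Fix $\alpha\in(0,1)$ such that $\psi$ and $f''$ are $\alpha$-H\"older.

Let $\nu_x$ be the probability on $\cA^\infty$ that gives mass $p_\bu(x)$ to the
cylinder $[\bu]$, and let $\nu=\nu_0$. For $x\in[0,1]$ we have
$d\nu_x=w_\ba(x)\,d\nu$, where $w_\ba=\lim_np_{\ba|_n}/p_{\ba|_n}(0)$. The
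functions $\log w_\ba$ are uniformly bounded in $C^\alpha[0,1]$, and
\begin{equation}\label{eq:disint}
\int G\,d\omega=\iint_0^1G(x,\theta_\ba(x))\,w_\ba(x)\,d\mu(x)\,d\nu(\ba).
\end{equation}
This disintegration uses no analyticity; see \cite[\S3]{LR}.

\begin{lemma}\label{lem:int}
There is $s>0$ such that $\mu(J')\le C(|J'|/|J|)^s\mu(J)$ for all intervals
$J'\subset J\subset[0,1]$.
\end{lemma}

\begin{proof}
Let $n\ge0$ be maximal with $|\tilde f^nJ|\le1$, so that $|\tilde f^nJ|\ge c$.
The Jacobian of $f^n$ with respect to $\mu$ is $\prod_{k<n}(p\circ f^k)^{-1}$.
Hence $\mu(J)\le(\max p)^n\le C|J|^s$. By bounded distortion, $f^n$ changes each
of the ratios $\mu(J')/\mu(J)$ and $|J'|/|J|$ by a bounded factor. Since $\mu$
has full support, $\mu(f^nJ)\ge c$. Now apply the first bound to $f^nJ'$.
\end{proof}

\begin{lemma}\label{lem:mom}
Let $A>0$ be continuous on $\T$ with $\int\log A\,d\mu<0$. For some
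$\kappa\in(0,1)$ we have $\sum_{|\bu|=n}p_\bu(x)A_\bu(x)^\kappa\le Ce^{-cn}$ for
all $x$ and $n$.
\end{lemma}

\begin{proof}
We have $\sum_{|\bu|=n}p_\bu\log A_\bu=\sum_{k=1}^n\mathcal L^k\log A$. For a
suitable fixed $n$ this is at most $-1$ everywhere. Taylor expansion in $\kappa$
then gives $\sum_{|\bu|=n}p_\bu A_\bu^\kappa\le1-\kappa/2$ for small $\kappa$.
The suprema of these sums are submultiplicative in $n$.
\end{proof}

\subsection{Tree theorem}

\begin{theorem}\label{th:tree}
Let $T$ be $C^r$ with $r>r_*$, and suppose that $\cS$ is not a graph. There is
$\gamma>0$ such that, for all $x\in[0,1]$, $V\in C^{r-1}(U)$ and $\sigma>0$,
\[
\nu_x\big\{\ba:|\theta_\ba'(x)-V(\theta_\ba(x))|\le\sigma\big\}
\le C\big(1+\|V\|_{C^{r-1}}\big)\sigma^\gamma .
\]
\end{theorem}

\section{Reduction to the tree theorem}\label{sec:red}

\subsection{A collision criterion}

We need the one-dimensional case of Khalil's flattening theorem
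\cite[\S11]{Kh}, in the uniform form stated in \cite[\S1.2]{BKS}. It also
follows by iterating \cite[Proposition 3.1]{RS}.

\begin{theorem}[Flattening]\label{th:flat}
Given $C_0,s,\eta>0$, there are $\tau,C>0$ with the following property. Let $m$
be a probability on $[0,1]$ with $m(J')\le C_0(|J'|/|J|)^sm(J)$ for all
intervals $J'\subset J\subset[0,1]$. Then for each $R\ge1$, the set
$\{|\xi|\le R:|\widehat m(\xi)|>R^{-\tau}\}$ is covered by $CR^\eta$ intervals of
length one.
\end{theorem}

For an interval $I\subset[0,1]$, let $\mu_I$ be $\mu|_I/\mu(I)$ rescaled
affinely to $[0,1]$. By Lemma \ref{lem:int}, Theorem \ref{th:flat} applies to
all $\mu_I$ with the same constants.

\begin{lemma}\label{lem:coll}
For each $\gamma>0$ there is $\rho>0$ with the following property. Let
$K,t\ge1$. Let $F_\iota,G_\iota$ be functions on $[0,1]$, indexed measurably by
a probability space $(\Omega,m)$, with $F_\iota$ real,
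$\|F_\iota'\|_{C^1}\le K$ and $\|G_\iota\|_{C^\alpha}\le K$. Define the
collision probability
\[
P(x)=m\otimes m\big\{(\iota,\iota'):G_\iota(x)G_{\iota'}(x)\ne0,\
|F_\iota'(x)-F_{\iota'}'(x)|\le t^{-1/3}\big\}.
\]
If $\int P\,d\mu\le Kt^{-\gamma}$, then
$\int\big|\int e(tF_\iota)G_\iota\,d\mu\big|\,dm(\iota)\le C_Kt^{-\rho}$.
\end{lemma}

\begin{proof}
Divide $[0,1]$ into $\lfloor t^{2/3}\rfloor$ equal intervals $I$. Put
$R=t|I|\in[t^{1/3},2t^{1/3}]$. Taylor expansion at any $x\in I$ gives
\[
\frac1{\mu(I)}\Big|\int_Ie(tF_\iota)G_\iota\,d\mu\Big|
\le|G_\iota(x)|\,\big|\widehat{\mu_I}(RF_\iota'(x))\big|
+C_K\big(t^{-1/3}+t^{-2\alpha/3}\big).
\]
Apply Theorem \ref{th:flat} with $\eta=\gamma$. On $[-KR,KR]$ we have
$|\widehat{\mu_I}|\le R^{-\tau}$ outside at most $C_Kt^{\gamma/3}$ disjoint unit
intervals $B_j$. Let $m_j=m\{\iota:G_\iota(x)\neq0,\ RF_\iota'(x)\in B_j\}$.
Then $\sum m_j^2\le P(x)$, so $\sum m_j\le C_Kt^{\gamma/6}P(x)^{1/2}$.
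Integrate the displayed inequality over $\iota$ and over $x\in I$, and sum over
$I$. Since $\int P^{1/2}d\mu\le(Kt^{-\gamma})^{1/2}$, the total is at most
$C_K(t^{-\tau/3}+t^{-\gamma/3}+t^{-1/3}+t^{-2\alpha/3})$.
\end{proof}

\subsection{Phases that vary along the fibers}

\begin{proposition}\label{pro:vert}
Under the hypotheses of Theorem \ref{th:tree}, there are $\eps_0,\rho>0$ with
the following property. Let $t\ge1$, and let $\varphi,G$ be functions on
$[0,1]\times U$ with $\|\varphi\|_{C^r}\le K$ and
$|\partial_y\varphi|\ge t^{-\eps_0}$ on $\{G\ne0\}$. Then
$|\int e(t\varphi)G\,d\omega|\le C_K\|G\|_{C^\alpha}t^{-\rho}$.
\end{proposition}

\begin{proof}
Assume $\|G\|_{C^\alpha}=1$. In view of \eqref{eq:disint}, we apply Lemma
\ref{lem:coll} on $(\cA^\infty,\nu)$ with
\[
F_\ba(x)=\varphi(x,\theta_\ba(x)),\qquad
G_\ba(x)=G(x,\theta_\ba(x))\,w_\ba(x).
\]
Let $\zeta$ be a smooth function with $\zeta(u)=1/u$ for $|u|\ge1$. Fix $x$ and
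$\bb$, and set
\[
V(y)=\big(F_\bb'(x)-\partial_x\varphi(x,y)\big)\,
t^{\eps_0}\zeta\big(t^{\eps_0}\partial_y\varphi(x,y)\big).
\]
Then $\|V\|_{C^{r-1}}\le C_Kt^{(r+1)\eps_0}$. We have
$F_\ba'=\partial_x\varphi+\theta_\ba'\,\partial_y\varphi$. So a collision of
$\ba$ with $\bb$ at $x$ implies
$|\theta_\ba'(x)-V(\theta_\ba(x))|\le t^{\eps_0-1/3}$. As $\nu\le C\nu_x$,
Theorem \ref{th:tree} gives
\[
P(x)\le C_Kt^{(r+1)\eps_0+\gamma(\eps_0-1/3)}\le C_Kt^{-\gamma/4}
\]
when $\eps_0$ is small.
\end{proof}

\subsection{Phases on the base}

For non-linearizable $f$, estimates like Proposition \ref{pro:base} below are
known \cite{SS,Le}. We include a proof in the exact form that we need.

Let $D_\bu=\bu''/\bu'$. The chain rule gives
\begin{equation}\label{eq:D}
D_{\bu\bv}(x)=D_\bu(x)+\bu'(x)D_\bv(\bu[x]).
\end{equation}
Hence the $D_\bu$ are uniformly bounded in $C^\alpha$, and $D_{\ba|_n}$
converges to a limit $D_\ba$ with error $O(|(\ba|_n)'|)$.

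\begin{lemma}\label{lem:D}
If $f$ is not linearizable, there is $\gamma>0$ such that
$\nu_x\{\ba:|D_\ba(x)-u|\le\sigma\}\le C\sigma^\gamma$ for all $x\in[0,1]$,
$u\in\R$ and $\sigma>0$.
\end{lemma}

\begin{proof}
Suppose that $D_\ba(x)$ is independent of $\ba$ for some $x$. By \eqref{eq:D},
the same holds on the dense set of points $\bu[x]$. The family $\{D_\ba\}$ is
invariant under integer translations. So all $D_\ba$ equal one $1$-periodic
function $D$. It has mean zero, because $\int_0^{b^n}D_\bu=0$ for $|\bu|=n$.
Thus there is a circle diffeomorphism $h$ with $h''/h'=D$. By \eqref{eq:D},
$h\circ f_0$ solves the same equation, so $h\circ f\circ h^{-1}$ is affine. Up
to a constant,
\[
\log h'(x)=\sum_{k\ge1}\big(\log|f'(f_0^k(0))|-\log|f'(f_0^k(x))|\big).
\]
This series converges in $C^{r-1}[0,1]$, and on a complex neighborhood if $f$ is
analytic. So $f$ is linearizable, a contradiction.

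By compactness, the sets $\{D_\ba(x)\}_\ba$ have diameter bounded below. Hence
there are $N$ and $\delta>0$ such that, for all $x$ and $u$, we have
$|D_\ba(x)-u|>\delta$ on some cylinder of length $N$. Let $Q(\sigma)$ be the
supremum over $x,u$ of the probability in the statement. By \eqref{eq:D},
$Q(\sigma)\le(1-(\min p)^N)\,Q(\|f'\|_\infty^N\sigma)$ for $\sigma\le\delta$.
Iterating this proves the lemma.
\end{proof}

\begin{proposition}\label{pro:base}
Suppose that $\mu$ is absolutely continuous or that $f$ is not linearizable.
There is $\rho>0$ such that
$|\int_0^1e(tF)G\,d\mu|\le C_K\|G\|_{C^\alpha}t^{-\rho}$ for $t\ge1$, whenever
$\|F'\|_{C^1}\le K$ and $|F'|\ge1/K$ on $\{G\ne0\}$.
\end{proposition}

\begin{proof}
Assume that $\|G\|_{C^\alpha}=1$ and that $t$ is large in terms of $K$. If $\mu$
is absolutely continuous, its density is positive and Lipschitz. Then
$|\widehat{\mu_I}(\xi)|\le C/|\xi|$, and the displayed inequality in the proof
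of Lemma \ref{lem:coll} gives the result.

Now let $f$ be non-linearizable, and put
$n=\lfloor\log t/(2\log\|f'\|_\infty)\rfloor$. Then
\begin{equation}\label{eq:split}
\int e(tF)G\,d\mu=\sum_{|\bu|=n}p_\bu(0)\int e\big(tF(\bu[x])\big)G_\bu(x)\,d\mu(x),
\qquad G_\bu(x)=G(\bu[x])\frac{p_\bu(x)}{p_\bu(0)} .
\end{equation}
Discard the words with $G_\bu\equiv0$. Sort the others into $O(\log t)$ classes
$\{t_1\le t|\bu'(0)|<2t_1\}$, where $t^{1/2}/2\le t_1\le t$. Fix a class. For
its words set $F_\bu(x)=(t/t_1)F(\bu[x])$, and for all other words replace
$F_\bu,G_\bu$ by $0$. Inside the class,
\[
|F_\bu'|\asymp_K1,\qquad(\log|F_\bu'|)'=D_\bu+O_K(|\bu'|).
\]
We estimate collisions at frequency $t_1$, for the weights $p_\bu(0)$. Let
$\sigma=t^{-\eps}$, with $\eps$ so small that $|\bu'|\le C\sigma^2$ for
$|\bu|=n$. By Lemma \ref{lem:D}, the triples $(x,\bu,\bv)$ with
$|D_\bu(x)-D_\bv(x)|\le\sigma$ have measure at most $C\sigma^\gamma$.

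For the other triples, fix $\bu,\bv$ in the class and let
$\Delta=\log|F_\bu'/F_\bv'|$. A collision at $x$ implies
$|\Delta(x)|\le C_Kt^{-1/6}$. Cut $[0,1]$ into $O(\sigma^{-1/\alpha})$ intervals
on which $D_\bu-D_\bv$ varies by at most $\sigma/2$. On each interval that meets
$\{|D_\bu-D_\bv|>\sigma\}$ we have $|\Delta'|\ge\sigma/4$. The collisions there
lie in a subinterval of length $C_Kt^{-1/6}/\sigma$. By Lemma \ref{lem:int},
\[
\int P\,d\mu\le C\sigma^\gamma+C_K\sigma^{-1/\alpha}(t^{-1/6}/\sigma)^s
\le C_Kt_1^{-c}
\]
for small $\eps$. Apply Lemma \ref{lem:coll} and sum over the classes.
\end{proof}

The next lemma is the analogue of Kaufman's theorem \cite{Ka} for Gibbs weights.

\begin{lemma}\label{lem:kauf}
Let $f$ be affine and $\gamma>0$. There is $\rho>0$ such that
$|\int_0^1e(tF)\,d\mu|\le C_Kt^{-\rho}$ for $t\ge1$, whenever
$\|F'\|_{C^1}\le K$ and $\mu\{|F'-u|\le\sigma\}\le K\sigma^\gamma$ for all $u$
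and $\sigma$.
\end{lemma}

\begin{proof}
Use \eqref{eq:split} with $G=1$ and $b^n\asymp t^{1/2}$. Put $t_1=tb^{-n}$ and
$F_\bu(x)=b^nF(\bu[x])$. If $\bu$ and $\bv$ collide at some point, then
$|F'(x')-F'(x'')|\le C_Kt^{-1/6}$ for all $x'\in\bu[[0,1]]$ and
$x''\in\bv[[0,1]]$. Since $p_\bu(0)\asymp\mu(\bu[[0,1]])$, we get
$P\le C_Kt^{-\gamma/6}$. Lemma \ref{lem:coll} applies.
\end{proof}

\subsection{Proofs of Theorems \ref{th:main} and \ref{th:analytic}}

\begin{proof}[Proof of Theorem \ref{th:main}]
(i) Let $M_\xi(x)=\int e(\xi\theta_\ba(x))\,d\nu_x(\ba)$. This is a function on
$\T$ with $|M_\xi|\le1$ and $\|M_\xi\|_{C^\alpha}\le C(1+|\xi|)$. We have
$\widehat\omega(k,\xi)=\int e(kx)M_\xi\,d\mu$. By Proposition \ref{pro:vert},
\[
|\widehat\omega(k,\xi)|^2\le\int|M_\xi|^2d\mu
=\iint e\big(\xi(y-\theta_\bb(x))\big)w_\bb(x)\,d\omega(x,y)\,d\nu(\bb)
\le C(1+|\xi|)^{-c}.
\]
Next suppose that $|\widehat\mu(k)|\le C|k|^{-\rho_0}$, with $0<\rho_0\le1$.
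Replace $M_\xi$ by its Fej\'er mean of degree $\lfloor|k|^{\rho_0/2}\rfloor$.
For large $|k|$ this gives
\[
|\widehat\omega(k,\xi)|\le C|k|^{-\rho_0/2}+C(1+|\xi|)\,|k|^{-\alpha\rho_0/2}.
\]
Use this bound when $|\xi|\le|k|^{\alpha\rho_0/4}$, and the previous one
otherwise. This proves polynomial decay of $\omega$. The converse follows from
$\widehat\mu(k)=\widehat\omega(k,0)$.

(ii) If $f$ is linearizable, its MME is absolutely continuous. So the hypothesis
holds for both named measures. Polynomial decay follows from (i) and Proposition
\ref{pro:base}.

To prove \eqref{eq:main}, let $\eps\le\eps_0$. Let $\zeta$ be a smooth cutoff
equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put
$G_2=G\,\zeta(t^\eps\partial_y\varphi)$ and $G_1=G-G_2$. Both have $C^1$ norm at
most $C_Kt^\eps\|G\|_{C^1}$. Proposition \ref{pro:vert} applies to $G_1$. Where
$G_2\ne0$ we have $|\partial_y\varphi|\le2t^{-\eps}$, and hence
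$|\frac d{dx}\varphi(x,\theta_\ba(x))|\ge1/(2K)$ for large $t$. So for $G_2$,
Proposition \ref{pro:base} applies to each inner integral in \eqref{eq:disint}.
It remains to take $\eps$ less than half of the exponents in the two
propositions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:analytic}]
In case (a), $|\widehat\omega(0,\xi)|=1$. In case (b),
$\widehat\omega(k,ck)=\widehat{h_*\mu}(k)$. This is nonzero for some $k\ne0$,
and by invariance its modulus is unchanged when $k$ is replaced by $b^nk$.

Assume that neither case holds. If $\mu$ is absolutely continuous or $f$ is not
linearizable, use Theorem \ref{th:main} when $\cS$ is not a graph, and
\cite[Proposition 4.3]{LR} when it is. Otherwise $\mu$ is singular, by
ergodicity, and there is an analytic linearizing map $h$ with $h(0)=0$. Then
$h_*\mu$ is a Gibbs measure for an affine map.

Lemma \ref{lem:kauf} applies uniformly to any compact set of non-affine phases
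in a finite-dimensional space of analytic functions. Indeed, compactness gives
$\sum_{j=2}^{m+1}|F^{(j)}|\ge c$ on $[0,1]$ for some $m$. So
$\{|F'-u|\le\sigma\}$ is covered by boundedly many intervals of length
$C\sigma^{1/m}$, and Lemma \ref{lem:int} bounds its measure.

Suppose that $\cS$ is not a graph. The phase $h^{-1}$ is not affine, since (b)
fails with $c=0$. Hence $\mu$ has polynomial decay, and so does $\omega$ by
Theorem \ref{th:main}(i).

Suppose that $\cS$ is the graph of $\theta$, which is analytic
\cite[\S2.2]{LR}. The relevant phases are
$(a_1\,\mathrm{id}+a_2\theta)\circ h^{-1}$ with $a_1^2+a_2^2=1$. If one of them
were affine, periodicity would give
$a_1x+a_2\theta(x)=a_1h(x)+\mathrm{const}$. This is case (a) if $a_1=0$, and
case (b) otherwise. So none is affine, and $\omega$ has polynomial decay.
\end{proof}

\section{Rigidity of unstable curves}\label{sec:rigid}

In Sections \ref{sec:rigid}--\ref{sec:tree} we assume the hypotheses of Theorem
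\ref{th:tree}. Define
\[
L(x)=\sup\Big\{\frac{|\theta_\ba'(x)-\theta_\bb'(x)|}{|\theta_\ba(x)-\theta_\bb(x)|}
:\theta_\ba(x)\ne\theta_\bb(x)\Big\}\in[0,\infty].
\]
This function is lower semicontinuous, and $1$-periodic by Lemma
\ref{lem:transl}.

\begin{lemma}\label{lem:rigid}
Every fiber $\cS_x$ is infinite, and $\int_0^1L(x)\,dx=\infty$.
\end{lemma}

\begin{proof}
The map $\theta_\bu(x,\cdot)$ sends $\cS_{\bu[x]}$ injectively into $\cS_x$. If
one fiber were a point, a dense set of fibers would be points, and $\cS$ would
be a graph by continuity. So every fiber has at least two points. Each point of
$\cS_x$ lies in sets $\theta_\bu(x,\cS_{\bu[x]})$ of arbitrarily small diameter.
Thus $\cS_x$ has no isolated points.

Suppose that $L$ is integrable. Fix $\ba$, and let
$\Delta=\theta_\ba(\cdot+1)-\theta_\ba$, a difference of two unstable curves.
Where $\Delta\ne0$ we have $|(\log|\Delta|)'|\le L$. So $\Delta$ vanishes either
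everywhere or nowhere. In the latter case the sequence $\theta_\ba(j)$ is
strictly monotone, which contradicts $\theta_\ba(b^n)\to\theta_\ba(0)$.
Therefore $\theta_\ba$ is $1$-periodic. By the density statement in Lemma
\ref{lem:transl}, $\cS$ is its graph, a contradiction.
\end{proof}

\section{Renormalization}\label{sec:renorm}

After decreasing $r$ slightly, we may assume that it is not an integer. The
first lemma is the classical non-stationary linearization \cite{KL}.

\begin{lemma}\label{lem:normal}
There are increasing diffeomorphisms $H_x:U\to U$, $x\in\T$, and continuous
functions $\lambda,\phi$ on $\T$ such that
\[
H_{f(x)}(g(x,y))=\lambda(x)H_x(y)+\phi(x).
\]
The maps $H_x^{\pm1}$ are uniformly bounded in $C^r$, and $x\mapsto H_x$ is
continuous in $C^1$. Moreover,
\begin{equation}\label{eq:lambda}
\int\log|\lambda|\,d\mu=-\chi_s,\qquad
\sup_x\sum_{|\bu|=n}|\lambda_\bu(x)|^{r-2}\le Ce^{-cn}.
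\end{equation}
\end{lemma}

\begin{proof}
Fix $x$. Write $T^k(x,y)=(f^k(x),y_k(y))$ and $\vartheta=\max|\partial_yg|$. Put
\[
l_k(y)=\log\frac{\partial_yg(T^k(x,y))}{\partial_yg(T^k(x,0))},
\qquad\text{so that}\qquad y_k'=y_k'(0)\exp\sum_{j<k}l_j .
\]
Clearly $\|l_k\|_{C^0}\le C\vartheta^k$. If $\|l_k\|_{C^i}\le C\vartheta^k$ for
all $k$, then $\|y_k'\|_{C^i}\le C\vartheta^k$. The chain rule then gives the
same bound for $l_k$ in $C^{\min(i+1,r-1)}$. By induction,
$\|l_k\|_{C^{r-1}}\le C\vartheta^k$.

Let $H_x$ be the increasing diffeomorphism of $U$ whose derivative is
proportional to $\exp\sum_{k\ge0}l_k$. It has the stated regularity. By
telescoping, the quantity
\[
\lambda(x)=H_{f(x)}'(g(x,y))\,\partial_yg(x,y)/H_x'(y)
\]
does not depend on $y$. This gives the conjugacy. It also shows that
$\int\log|\lambda|\,dm=-\chi_s(m)$ for every $T$-invariant $m$. Since $r-2>d$,
the variational principle shows that $(r-2)\log|\lambda|$ has negative pressure
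for $f$. This is the second part of \eqref{eq:lambda}.
\end{proof}

In these coordinates, the height and the slope of an unstable curve are
\[
z_\ba(x)=H_x(\theta_\ba(x)),\qquad s_\ba(x)=H_x'(\theta_\ba(x))\,\theta_\ba'(x).
\]
Both are continuous in $(x,\ba)$. The functions
$X_x=\big(H_x'\,\partial_xg(x,\cdot)/\partial_yg(x,\cdot)\big)\circ H_x^{-1}$
are uniformly bounded in $C^{r-1}(U)$. With $x_1=f_i(x)$, equation
\eqref{eq:rec} becomes
\[
z_{i\ba}(x)=\lambda(x_1)z_\ba(x_1)+\phi(x_1),\qquad
s_{i\ba}(x)=\frac{\lambda(x_1)}{f'(x_1)}\big(s_\ba(x_1)+X_{x_1}(z_\ba(x_1))\big).
\]
Given $x$ and $W\in C^{r-1}(U)$, define the pullback
\[
W^i(z)=\frac{f'(x_1)}{\lambda(x_1)}\,W\big(\lambda(x_1)z+\phi(x_1)\big)-X_{x_1}(z).
\]
Iterating along the orbit $(\bu|_k)[x]$ defines $W^\bu$. By construction,
\begin{equation}\label{eq:pull}
s_{\bu\ba}(x)-W(z_{\bu\ba}(x))=
\lambda_\bu(x)\,\bu'(x)\,\big(s_\ba(\bu[x])-W^\bu(z_\ba(\bu[x]))\big).
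\end{equation}

Let $k_r=\lfloor r-1\rfloor\ge1$. Let $[W]$ be the H\"older seminorm of
$W^{(k_r)}$ with exponent $r-1-k_r$, so that
$\|W\|_{C^{r-1}}=\|W\|_{C^{k_r}}+[W]$. This seminorm vanishes exactly on
polynomials of degree at most $k_r$.

\begin{lemma}\label{lem:drift}
There are $\kappa\in(0,1)$ and $B>0$ such that, for all $x$, $W$ and $n$,
\begin{align}
\sum_{|\bu|=n}p_\bu(x)[W^\bu]^\kappa&\le Ce^{-cn}[W]^\kappa+B,\label{eq:drift}\\
\sum_{|\bu|=n}|\bu'(x)|\,\big(1+[W^\bu]\big)&\le C(1+[W]).\label{eq:L1}
\end{align}
\end{lemma}

\begin{proof}
Let $A=|f'||\lambda|^{r-2}$. Then $[W^i]\le A(x_1)[W]+C$, and therefore
\[
[W^\bu]\le A_\bu(x)[W]+C\sum_{\bu=\bv\bw}A_\bw(\bv[x]).
\]
We have $\int\log A\,d\mu=\chi_u-(r-2)\chi_s<0$. So \eqref{eq:drift} follows
from Lemma \ref{lem:mom}, the subadditivity of $u\mapsto u^\kappa$, and
$p_{\bv\bw}(x)=p_\bv(x)p_\bw(\bv[x])$.

For \eqref{eq:L1}, use $|\bu'(x)|=|\bv'(x)|\,|\bw'(\bv[x])|$ and
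$|\bw'|A_\bw=|\lambda_\bw|^{r-2}$. The sums over $\bw$ decay exponentially in
$|\bw|$ by \eqref{eq:lambda}. Also $\sum_{|\bv|=j}|\bv'(x)|\le C$ for all $j$, by
bounded distortion.
\end{proof}

\section{Transversality and proof of the tree theorem}\label{sec:tree}

\begin{proposition}\label{pro:sep}
For every $M$ there are $\delta>0$ and $N_*$ with the following property. If
$x\in[0,1]$, $[W]\le M$ and $N\ge N_*$, then some $\bu\in\cA^N$ satisfies
$|s_\ba(x)-W(z_\ba(x))|>\delta$ for all $\ba\in[\bu]$.
\end{proposition}

\begin{proof}
Let $E(x,W)=\max_\ba|s_\ba(x)-W(z_\ba(x))|$.

\smallskip\noindent\textbf{Step 1: Control of the polynomial part.}
We claim that $\|W\|_{C^{r-1}}\le C([W]+\max_\ba|W(z_\ba(x))|)$ for all $x$ and
$W$. If not, there are $x_n\to x$ and $W_n$ of norm one for which the right side
tends to zero. A subsequence converges in $C^{k_r}$ to a nonzero polynomial that
vanishes on $H_x(\cS_x)$. This set is infinite by Lemma \ref{lem:rigid}, a
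contradiction. Since the slopes are bounded, the claim gives
\begin{equation}\label{eq:norm}
\|W\|_{C^{r-1}}\le C\big(1+[W]+E(x,W)\big).
\end{equation}

\noindent\textbf{Step 2: No exact coincidence.}
Suppose that $E(x,W)=0$. By \eqref{eq:pull}, $E(\bu[x],W^\bu)=0$ for every
$\bu$. On the fiber over $x'=\bu[x]$, the slope $\theta_\ba'$ is then the
function $(W^\bu\circ H_{x'})/H_{x'}'$ of the height $\theta_\ba$. By
\eqref{eq:norm}, $L(\bu[x])\le C(1+[W^\bu])$. So \eqref{eq:L1} gives
\[
\sup_n\sum_{|\bu|=n}|\bu'(x)|\,L(\bu[x])<\infty .
\]
By the Ruelle--Perron--Frobenius theorem for $-\log|f'|$, the measures
$\sum_{|\bu|=n}|\bu'(x)|\delta_{\bu[x]}$ converge weakly to a positive multiple
of Lebesgue measure. As $L$ is nonnegative and lower semicontinuous, it is
integrable. This contradicts Lemma \ref{lem:rigid}.

\smallskip\noindent\textbf{Step 3: Uniformity.}
By \eqref{eq:norm} and the Arzel\`a--Ascoli theorem, $E$ attains its infimum on
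the set $\{(x,W):[W]\le M\}$. By Step 2 this infimum is positive. Call it
$3\delta$. On this set, \eqref{eq:norm} now gives
$1+\|W\|_{C^1}\le C_ME(x,W)$. Let $\bb$ attain the maximum in $E(x,W)$. By
uniform continuity of $s$ and $z$, if $N$ is large in terms of $M$, then
$|s_\ba(x)-W(z_\ba(x))|\ge E(x,W)/2>\delta$ for all $\ba\in[\bb|_N]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tree}]
Apply Proposition \ref{pro:sep} with $M=(4B)^{1/\kappa}$. Fix $N\ge N_*$ so
large that $Ce^{-cN}\le1/2$ in \eqref{eq:drift}. Put $p_*=(\min p)^N$ and
$\Lambda=\max|f'/\lambda|^N>1$. Define
\[
\mathcal F(W)=1+\frac{p_*}{2B}[W]^\kappa,\qquad
Q_j(x,W)=\nu_x\big\{\ba:|s_\ba(x)-W(z_\ba(x))|\le\delta\Lambda^{-j}\big\}.
\]
By \eqref{eq:pull},
\[
Q_{j+1}(x,W)\le\sideset{}{'}\sum_{|\bu|=N}p_\bu(x)\,Q_j(\bu[x],W^\bu).
\]
The prime means that, when $[W]\le M$, we omit the word given by Proposition
\ref{pro:sep}.

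Write $u=\mathcal F(W)-1$. If $[W]\le M$, then \eqref{eq:drift} gives
\[
\sideset{}{'}\sum p_\bu(x)\mathcal F(W^\bu)\le1-p_*+\frac u2+\frac{p_*}2
\le\Big(1-\frac{p_*}2\Big)\mathcal F(W).
\]
If $[W]>M$, then $u\ge2p_*$, and
\[
\sum p_\bu(x)\mathcal F(W^\bu)\le1+\frac u2+\frac{p_*}2\le1+\frac{3u}4
\le\frac{1+3p_*/2}{1+2p_*}\,\mathcal F(W).
\]
Since $Q_0\le1\le\mathcal F$, induction yields
$Q_j(x,W)\le e^{-cj}\mathcal F(W)$.

Finally, take $W=(H_x'V)\circ H_x^{-1}$. Then
$\mathcal F(W)\le C(1+\|V\|_{C^{r-1}})$ and
$|s_\ba-W(z_\ba)|\asymp|\theta_\ba'-V(\theta_\ba)|$ at $x$. The theorem follows
with $\gamma=c/\log\Lambda$.
\end{proof}

\section{Failure of decay below the threshold}\label{sec:ex}

We now prove Theorem \ref{th:sharp}. In this section $\lambda=1/q\le1/3$, and we
work on $\T\times\R$. The function $g-\lambda y$ will be bounded, so a final
rescaling of $y$ makes $\T\times U$ invariant.

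\subsection{Setup}

Let $\Sigma$ be the space of backward orbits $\bx=(x_k)_{k\ge0}$ in $\T$, so that
$f(x_{k+1})=x_k$. The shift $S\bx=(x_{k+1})_{k\ge0}$ is invertible. The lift
$\bar\mu$ of $\mu$ to $\Sigma$ is $S$-invariant and mixing, with entropy at most
$\log b$. The \emph{leaves} of $\Sigma$ are the curves
$\bx_\ba(x)=((\ba|_k)[x]\bmod1)_k$, $x\in\R$. The \emph{height function} of a
fiber contraction $g$ is the unique bounded solution of
$\theta(\bx)=g(x_1,\theta(S\bx))$. The measure $\omega$ is the image of $\bar\mu$
under $\bx\mapsto(x_0,\theta(\bx))$.

Let $\pi=(\pi_1,\dots,\pi_{n_0})$ be a smooth partition of unity on $\T$ such
that $f$ is injective on the support of each $\pi_i$. We use a parameter
$v\in P=[0,1]^{n_0}$. Put $\PP=\mathrm{Leb}\otimes\bar\mu$ and
$c_0(v,x,y)=v\cdot\pi(x)$. Choose $\beta>0$ and $\eps\in(0,1)$ with
\begin{equation}\label{eq:beta}
r(1+\eps)<2+\beta<2+\chi_u/\log q .
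\end{equation}
Let $N_0=0$, let $N_1$ be a large integer, and for $m\ge1$ put
\[
N_{m+1}=N_m^2,\qquad M_m=\lfloor(1+\beta)N_m\rfloor,\qquad
\ell_m=q^{-(1+\eps)N_m}.
\]
All constants below are independent of $m$ and $N_1$.

We will choose smooth functions $c_m(v,x,y)$ one after another. Let $\theta_m$
be the height function of $g_m=\lambda y+c_0+\dots+c_m$. Put
$\bar c_0=v\cdot\pi(x_0)$, and
\[
\bar c_m(v,\bx)=c_m\big(v,x_0,\theta_{m-1}(v,\bx)\big),\qquad
\Phi_m=\sum_{j=0}^mq^{N_j}\,\bar c_j\circ S^{-N_j}.
\]

\begin{proposition}\label{pro:constr}
If $N_1$ is large, the functions $c_m$, $m\ge1$, can be chosen so that:
\begin{enumerate}
\item[(P1)] The $(x,y)$-derivatives of $c_m$ of order $0\le i\le\lceil r\rceil$
are bounded by $C_*q^{-N_m-M_m}\ell_m^{-i}$, where $C_*=C_*(r,n_0)$. Also
$|\nabla_vc_m|\le q^{-N_m/2}$.
\item[(P2)] $c_m(v,x_0,y)=\bar c_m(v,\bx)$ whenever
$|y-\theta_{m-1}(v,\bx)|\le\ell_m$.
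\item[(P3)] $\Phi_m=\Phi_{m-1}$ wherever $\Phi_{m-1}\in q^{-M_m}\Z$, and
$\PP(\Phi_m\notin q^{-M_m}\Z)\le2N_m^{-4}$.
\end{enumerate}
\end{proposition}

By interpolation and \eqref{eq:beta}, property (P1) gives
\begin{equation}\label{eq:small}
\|c_m(v,\cdot,\cdot)\|_{C^r}\le Cq^{-N_m-M_m}\ell_m^{-r}\le Ce^{-cN_m}.
\end{equation}
So the $g_m$ converge in $C^r$ to a map $g_\infty$. For large $N_1$, all these
maps satisfy $\lambda/2\le\partial_yg_m\le2\lambda$ and
$|\partial_y^2g_m|\le1$.

\begin{lemma}\label{lem:geom}
Let $0\le m\le\infty$, and suppose that \textup{(P1)} and \textup{(P2)} hold at
all stages up to $m$. Then $\partial_yg_m=\lambda$ on the attractor of $g_m$, and
\begin{equation}\label{eq:series}
\theta_m=\sum_{j\le m}\sum_{k\ge1}\lambda^{k-1}\,\bar c_j\circ S^k .
\end{equation}
Moreover:
\begin{enumerate}
\item[(a)] Along a leaf, each $\bar c_j$ agrees locally in $(v,x)$ with
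$c_j(v,x,y_*)$ for a constant $y_*$. The function $\theta_m$ is $C$-Lipschitz in
$(v,x)$ along leaves.
\item[(b)] If $x_k=x_k'$, then
$|\theta_m(v,\bx)-\theta_m(v,\bx')|\le C\lambda^k$.
\item[(c)] If $x_k=x_k'$ and $x_{k+1}\ne x_{k+1}'$, then
$\mathrm{Leb}\{v:|\theta_m(v,\bx)-\theta_m(v,\bx')|\le\sigma\}\le Cq^k\sigma$.
\item[(d)] For finite $m$, $\Phi_m$ depends only on $(v,x_{N_m})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction on $m$. Let $\Theta$ be the right side of
\eqref{eq:series}. For $1\le j\le m$,
\[
|\Theta-\theta_{j-1}|\le C\sum_{i\ge j}q^{-2N_i}\le\ell_j/2 .
\]
By (P2), $c_j(v,x_0,y)=\bar c_j(v,\bx)$ for $y$ near $\Theta(v,\bx)$. So
$\Theta$ solves the equation defining $\theta_m$, and $\partial_yg_m=\lambda$ on
the attractor.

The first part of (a) follows from (P2) and the continuity of $\theta_{j-1}$.
The second part follows from it by \eqref{eq:series}, (P1) and \eqref{eq:small}.

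Take two points of the attractor in one fiber, at distance $u$. The map $g_m$
multiplies their distance by a factor $\lambda+O(u)$ that lies in
$[\lambda/2,2/3]$. The successive distances are summable. Hence, if $x_k=x_k'$,
\[
|\theta_m(v,\bx)-\theta_m(v,\bx')|\asymp
\lambda^k\,|\theta_m(v,S^k\bx)-\theta_m(v,S^k\bx')| .
\]
This proves (b), and reduces (c) to the case $k=0$. In that case, the gradient
in $v$ of $\theta_m(v,\bx)-\theta_m(v,\bx')$ is within $Cq^{-N_1/2}$ of the fixed
vector $\sum_{k\ge1}\lambda^{k-1}(\pi(x_k)-\pi(x_k'))$. The probability vectors
$\pi(x_1)$ and $\pi(x_1')$ have disjoint supports. So the fixed vector has
$\ell^1$ norm at least $2-2\lambda/(1-\lambda)\ge1$. One partial derivative
therefore has modulus at least $1/(2n_0)$ throughout $P$, which gives (c).

Finally, $C\lambda^{2N_j}\le\ell_j$ for $j\ge1$. By (b) and (P2), $\bar c_j$
depends only on $(v,x_{2N_j})$. This gives (d).
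\end{proof}

\subsection{Proof of Proposition \ref{pro:constr}}

Suppose that $c_0,\dots,c_{m-1}$ have been chosen. Write $N,M,\ell$ for
$N_m,M_m,\ell_m$, and put $n=N+N_{m-1}\le N+\sqrt N$.

\medskip\noindent\textbf{Step 1: A rounding function.}
By the pigeonhole principle, one of the $N^4$ intervals
$J=(jN^{-4},(j+1)N^{-4})\subset(0,1)$ satisfies
$\PP(q^M\Phi_{m-1}\in J+\Z)\le N^{-4}$. Let $\Gamma$ be a smooth $1$-periodic
function such that, on $[0,1]$, the function $u+\Gamma(u)$ equals $0$ to the left
of $J$, equals $1$ to the right of $J$, and increases across $J$. Then
$\Gamma=0$ on $\Z$ and $|\Gamma|\le1$. We may arrange
$|\Gamma^{(i)}|\le C_iN^{4i}$.

\medskip\noindent\textbf{Step 2: The perturbation.}
Take a smooth partition of unity $\{\zeta_Q\}$ on $P\times\T$. Its members are
supported in boxes $Q$ of diameter at most $\ell$, with bounded overlap, and
their derivatives of order $i$ are $O(\ell^{-i})$. On each $Q$ we lift $x$ to a
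real variable. Let
\[
K_Q=\{\theta_{m-1}(v,\bx_\ba(x)):(v,x)\in Q,\ \ba\in\cA^\infty\}.
\]
Let $Y$ range over the components of the open $2\ell$-neighborhood of $K_Q$.
Choose a smooth function $\zeta_Y$ that is supported in $Y$, equals $1$ within
distance $\ell$ of $K_Q\cap Y$, and has derivatives $O(\ell^{-i})$.

We say that $\ba$ \emph{visits} $(Q,Y)$ if $\theta_{m-1}(v,\bx_\ba(x))\in Y$ for
some $(v,x)\in Q$. The pair $(Q,Y)$ is \emph{good} if all its visitors $\ba$
have the same first $n$ letters, and $|(\ba|_N)'(x)|\le q^{-\beta N}$ at some
point of $Q$. For a good pair, Lemma \ref{lem:geom}(d) shows that
\[
\Psi_{Q,Y}(v,x)=\Phi_{m-1}\big(v,S^N\bx_\ba(x)\big)
\]
does not depend on the visitor $\ba$. Define
\[
c_m(v,x,y)=q^{-N-M}\sum_{(Q,Y)\text{ good}}
\zeta_Q(v,x)\,\zeta_Y(y)\,\Gamma\big(q^M\Psi_{Q,Y}(v,x)\big).
\]
Property (P2) holds by the choice of the $\zeta_Y$. Let $Y_Q(v,\bx)$ be the
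component that contains $\theta_{m-1}(v,\bx)$. Let $\Xi(v,\bx)$ be the sum of
$\zeta_Q(v,x_0)$ over those $Q\ni(v,x_0)$ for which $(Q,Y_Q(v,\bx))$ is good.
Then
\begin{equation}\label{eq:round}
\Phi_m=\Phi_{m-1}+(\Xi\circ S^{-N})\,q^{-M}\,\Gamma(q^M\Phi_{m-1}).
\end{equation}

\medskip\noindent\textbf{Step 3: Proof of (P1).}
By Lemma \ref{lem:geom}(a), the function $\Psi=\Psi_{Q,Y}$ is locally equal to
\[
\sum_{j<m}q^{N_j}c_j\big(v,(\ba|_{N-N_j})[x],y_j\big)
\]
for constants $y_j$. Here $N_j\le\sqrt N$. By goodness and bounded distortion,
the derivatives of $(\ba|_{N-N_j})[\cdot]$ of orders $1,\dots,\lceil r\rceil$
are at most $q^{-\beta N+C\sqrt N}$ on $Q$. Together with (P1) at the earlier
stages, this gives
\[
|\nabla_v\Psi|\le q^{C\sqrt N},\qquad
|\partial_x^i(q^M\Psi)|\le q^{N+C\sqrt N}\quad(1\le i\le\lceil r\rceil).
\]
For large $N_1$, the chain rule yields
$|\partial_x^i\,\Gamma(q^M\Psi)|\le CN^{4i}q^{i(N+C\sqrt N)}\le\ell^{-i}$ for
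these $i$. The first part of (P1) now follows from the Leibniz rule. For the
second part,
\[
|\nabla_vc_m|\le Cq^{-N-M}\ell^{-1}+CN^4q^{-N+C\sqrt N}\le q^{-N/2}.
\]

\medskip\noindent\textbf{Step 4: Proof of (P3).}
The first part of (P3) follows from \eqref{eq:round}, since $\Gamma=0$ on $\Z$.
By \eqref{eq:round} and Step 1, the second part reduces to
$\PP(\Xi\ne1)\le N^{-4}$.

Define $\eps'>0$ by $(b/q)^\eps=q^{-2\eps'}$. Put $n'=n+\lceil\eps'N\rceil$ and
$\eta=\lambda^{n'}$. We call $(v,\bx)$ \emph{isolated} if
\[
|\theta_{m-1}(v,\bx)-\theta_{m-1}(v,\bx')|>\eta
\qquad\text{whenever }x_0'=x_0\text{ and }x_n'\ne x_n .
\]
Fix $\bx$ and $k<n$. The orbits $\bx'$ with $x_k'=x_k$ and $x_{k+1}'\ne x_{k+1}$
fall into at most $b^{n'-k}$ classes, according to the value of $x_{n'}'$. Within
a class, the heights agree up to $C\eta$ for every $v$, by Lemma
\ref{lem:geom}(b). Apply Lemma \ref{lem:geom}(c) to one member of each class.
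This gives
\[
\PP(\text{not isolated})\le C\sum_{k<n}b^{n'-k}q^k\eta\le C(b/q)^{\eps'N}.
\]
Next apply Lemma \ref{lem:mom} to $A=q^\beta/|f'|$. By Markov's inequality, the
condition $|(f^N)'(x_N)|\ge q^{\beta N}$ fails with probability at most
$Ce^{-cN}$.

It now suffices to show that $\Xi=1$ at every isolated point $(v,\bx)$ that
satisfies this condition. Let $Q\ni(v,x_0)$ and $y_0=\theta_{m-1}(v,\bx)$. Write
$K_Q=K'\cup K''$, where $K'$ comes from the words that share their first $n$
letters with $\bx$, and $K''$ from the other words. By isolation and Lemma
\ref{lem:geom}(a), $\operatorname{dist}(y_0,K'')\ge\eta-C\ell$. Since
$\ell=o(\eta)$, the $2\ell$-neighborhood of $K''$ stays at distance at least
$\eta/2$ from $y_0$.

Group the words that contribute to $K'$ by their first $\lceil(1+\eps)N\rceil$
letters. By Lemma \ref{lem:geom}(a) and (b), the $2\ell$-neighborhood of $K'$
has Lebesgue measure at most
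\[
C\ell\,b^{\eps N}=Cq^{-N-2\eps'N}<\eta/4 .
\]
The interval $Y_Q(v,\bx)$ therefore lies within $\eta/4$ of $y_0$, and misses
$K''$. So the pair $(Q,Y_Q(v,\bx))$ is good. This holds for every such $Q$,
hence $\Xi(v,\bx)=1$. \qed

\subsection{Proof of Theorem \ref{th:sharp}}

By (P1), the $\Phi_m$ converge uniformly to a bounded function $\Phi$. Let
$B_m=\{\Phi_m\notin q^{-M_m}\Z\}$. By (P3), outside $B_m$ we have
$\Phi=\Phi_m\in q^{-M_m}\Z$. Also $\sum_mN_{m+1}\PP(B_m)<\infty$. By Fubini's
theorem and Lemma \ref{lem:geom}(c), we can fix $v$ such that
$\sum_mN_{m+1}\,\bar\mu\{\bx:(v,\bx)\in B_m\}<\infty$ and the attractor of
$g_\infty$ is not a graph.

For $k\ge1$, define $m(k)$ by $N_{m(k)}<k\le N_{m(k)+1}$. Since
$M_{m+1}\le CN_{m+1}$, the choice of $v$ gives
\begin{equation}\label{eq:BC}
\sum_{k\ge1}\bar\mu(\Phi_{m(k)}\ne\Phi)<\infty,\qquad
\sum_{k\ge1}\bar\mu(q^k\Phi\notin\Z)<\infty .
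\end{equation}
Substituting $\bar c_j=\lambda^{N_j}(\Phi_j-\Phi_{j-1})\circ S^{N_j}$, with
$\Phi_{-1}=0$, into \eqref{eq:series}, we get
\[
\theta_\infty=\sum_{k\ge1}\lambda^{k-1}\,\Phi_{m(k)}\circ S^k .
\]
By \eqref{eq:BC} and the Borel--Cantelli lemma, there are $k_0$ and a set
$E\subset\Sigma$ of positive measure on which
\[
\theta_\infty=\sum_{k=1}^{k_0}\lambda^{k-1}\Phi_{m(k)}\circ S^k+\Theta,
\qquad\Theta:=\sum_{k>k_0}\lambda^{k-1}\Phi\circ S^k .
\]
The finite sum depends on finitely many coordinates and is smooth along leaves.
Shrink $E$ so that it lies over a short arc and inside one long cylinder. On
$E$, the finite sum then equals $u(x_0)$ for some $u\in C^\infty(\T)$. Our
example is
\[
g(x,y)=g_\infty(x,y+u(x))-u(f(x)).
\]
It is $C^r$, its attractor is not a graph, and $\partial_yg=1/q$ on the
attractor. Its height function $\theta=\theta_\infty-u(x_0)$ equals $\Theta$
on $E$.

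Define
\[
Z=\sum_{k\in\Z}q^{1-k}\,\Phi\circ S^k\pmod 1 .
\]
By \eqref{eq:BC}, almost surely all but finitely many of the terms with $k\le0$
are integers. So $Z$ is well defined. It satisfies $Z\circ S=qZ$, and
\begin{equation}\label{eq:close}
\bar\mu\big(q^n\Theta\ne Z\circ S^n\bmod1\big)\longrightarrow0
\qquad(n\to\infty).
\end{equation}
The law of $Z$ is invariant under multiplication by $q$. As a factor of
$\bar\mu$, it has entropy at most $\log b<\log q$. Hence it is not Lebesgue
measure, and $\int e(jZ)\,d\bar\mu\ne0$ for some integer $j\ne0$. By
\eqref{eq:close} and mixing,
\[
\int_Ee(jq^n\theta)\,d\bar\mu\longrightarrow\bar\mu(E)\int e(jZ)\,d\bar\mu\ne0 .
\]
Thus $\theta_*(\bar\mu|_E)$ is not Rajchman. A measure that is absolutely
continuous with respect to a Rajchman measure is Rajchman, as one sees by
approximating its density in $L^1$ by trigonometric polynomials. Therefore
$\theta_*\bar\mu$ is not Rajchman. Its Fourier transform is
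$\widehat\omega(0,\xi)$. \qed

\end{document}
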